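# A Short Proof of the Separation Principle for Information Freshness in Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Age of information (AoI) measures how old the newest update held by a receiver is. For wireless networks with general interference and FIFO buffers, Talak, Karaman, and Modiano proved a *separation principle*: choosing update rates and the link schedule separately costs at most one slot of age, relative to the best joint choice of rates and stationary schedule. We give a short, self-contained proof. The age of a link is written as a sum of two terms that can be bounded one at a time, and this expression is derived from the minimum of two geometric random variables. The same approach proves the separation principle for periodic updates, which had been verified only numerically.

## I. Introduction

A remote monitor can act only on the last update it has received, and age of information [2] records how stale that update is. In a wireless network, age depends on two decisions that are usually made at different protocol layers: how often each source generates updates, and which links transmit in each slot.

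Talak, Karaman, and Modiano [1] studied both decisions under general interference constraints. For *active sources*, which always hold a fresh update, they found a stationary schedule that minimizes peak age and is within a factor of two in average age. Their main theorem [1, Thm. 6] concerns *buffered sources*, whose updates wait in FIFO queues. It says that the same schedule, with every queue run at one universal utilization, is within one slot of the joint optimum over Bernoulli update rates and stationary schedules.

Their proof has two stages, which occupy Appendices F–K of [1]. The first solves the G/Ber/1 queue through its queue-length distribution and moment generating functions. The second treats the optimal utilization as an implicit function of the service rate. It differentiates this function, determines its limits, and argues that the optimality gap is monotone.

We remove the second stage and shorten the first. Consider a link with service rate $\mu$ and utilization $\rho$, and let $u=1/\mu-1$. Each of its two ages has the form
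$$\frac1\rho+u\,F(\rho),$$
where $F$ does not depend on $\mu$. The first term is never below $1$, and at the minimizer of $F$ it is at most $2$. The second term is minimized by treating $u$ and $\rho$ separately. This is the whole optimization argument. The expression itself follows from a few expectations, with no transforms or queue-length distributions.

We also include the active-source guarantees and the constant-factor bounds against general policies, and we prove the periodic case [1, Results 1 and 2]. No result of [1] is assumed.

### A. Literature Survey

The model, the policy, and the statements are from [1]. So are the age formulas, of which our expression is a regrouping, and the value of the gap in Theorem 2. The Bernoulli formulas were later rederived by generating functions [5], [6] and from a two-dimensional Markov chain [7]. FIFO networks with given arrival rates are studied in [4]. We know of no later proof of the separation principle.

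Several of our ingredients are standard. Computing average age by areas goes back to [2]. The Cauchy–Schwarz bound for active sources appears in [1], and in similar form in [3], [4]; we claim no new idea in Section III. The independence of the minimum and the difference of two geometric variables is classical [8], and is closely related to Burke-type theorems for the geometric queue [9]. What we add is the term-by-term comparison, the short derivation of the formulas that it needs, and the inequalities for periodic updates.

### B. Organization

Section II gives the model, and Section III treats active sources. Section IV proves the separation principle and does not depend on Section III. Section V compares against general policies, and Section VI concludes. The Appendix is needed only for periodic updates.

## II. System Model

Time is slotted. There is a finite set $E$ of links, with weights $w_e>0$ that sum to $1$. A family $\mathcal A$ lists the sets of links that may transmit together, and every link lies in one of these sets. In each slot, the channel of link $e$ is good with probability $\gamma_e>0$, independently of everything else. A slot is an *opportunity* for $e$ if $e$ is activated as part of a set in $\mathcal A$ and its channel is good.

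At an opportunity, an active source delivers a packet generated in that slot. A buffered source delivers the head packet of its initially empty FIFO queue, if there is one. The age $A_e(t)$ is $t$ minus the generation slot of the last packet delivered before slot $t$, with $A_e(t)=t$ until the first delivery. If $d_{e,n}$ is the $n$th delivery slot of link $e$, the peak and average ages are
$$A^{\rm p}=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\sum_e w_eA_e(d_{e,n}),\qquad A^{\rm ave}=\limsup_{t\to\infty}\frac1t\sum_{\tau=1}^t\sum_e w_eA_e(\tau).$$
Statements about these quantities hold almost surely. We write $\mathrm{Geo}(p)$ for the geometric law on $\{1,2,\dots\}$ with mean $1/p$.

### A. Scheduling Policies

A policy may use the past, the queue lengths, and randomization, but not the current channel state. Following [1], let $\Pi$ consist of the policies that activate each link $e$ with a limiting frequency $f_e>0$. The vector $\mathbf f$ lies in the polytope $\mathcal F$, the convex hull of $\mathbf 0$ and the indicator vectors of the sets in $\mathcal A$. Put
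$$\mu_e=\gamma_ef_e,\qquad \Phi(\mathbf f)=\sum_e\frac{w_e}{\mu_e},\qquad \Phi^*=\min_{\mathbf f\in\mathcal F}\Phi(\mathbf f).$$

A policy is *stationary* if the activations of each link are i.i.d. over time and independent of the channels and sources. The opportunities of link $e$ then form a Bernoulli process of rate $\mu_e$. Every point of $\mathcal F$ is realized by drawing a set independently in each slot, using its convex weights as probabilities. Let $\pi_C$ be a stationary policy whose frequency vector $\mathbf f^*$ attains $\Phi^*$.

### B. Rate Control in Buffered Sources

Source $e$ generates packets at a chosen rate $\lambda_e>0$, either as a Bernoulli process or with period $D_e=1/\lambda_e$. Its utilization is $\rho_e=\lambda_e/\mu_e$.

Under a stationary policy we need only consider the *stable* choices, namely $\rho_e<1$ or $\lambda_e=\mu_e=1$. For any other choice, the waiting time is a reflected random walk with nondegenerate steps of nonnegative mean. Its running average then diverges, and both ages are infinite.

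We allow a packet to be sent in the slot in which it is generated. The buffered-source formulas of [1] exceed ours by exactly $1$, which corresponds to first sending a packet in the following slot. This shift cancels in Theorems 2 and 3.

## III. Minimizing Age with Active Sources

We begin with lower bounds that hold for both kinds of source.

> **Lemma 1.** Every policy in $\Pi$ satisfies $A^{\rm p}\ge\Phi(\mathbf f)$ and $2A^{\rm ave}-1\ge\Phi(\mathbf f)$. For active sources, $A^{\rm p}=\Phi(\mathbf f)$.

*Proof:* Fix a link. Each activation is decided before the channel is seen, so the channel states at its activations are i.i.d. By the strong law, the number $n(t)$ of opportunities up to slot $t$ satisfies $n(t)/t\to\mu_e$.

Cut the time axis after each delivery. On a piece of length $r$, the ages are at least $1,2,\dots,r$, with equality for an active source. Hence the first $N$ peaks sum to at least the time of the $N$th opportunity, again with equality for an active source. That time is asymptotic to $N/\mu_e$.

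The first $t$ slots form at most $n(t)+1$ pieces, of lengths $r_i$. By Cauchy–Schwarz,
$$\sum_{\tau\le t}\bigl(2A_e(\tau)-1\bigr)\ge\sum_i r_i^2\ge\frac{t^2}{n(t)+1}.$$
Divide by $t$, pass to the limit, and take weighted sums over the links. ∎

> **Theorem 1** ([1, Thms. 1 and 3]). For active sources, $\pi_C$ minimizes peak age over $\Pi$, and $A^{\rm ave}(\pi_C)\le 2A^{\rm ave}(\pi)-1$ for all $\pi\in\Pi$.

*Proof:* Under a stationary policy, the piece lengths of link $e$ are i.i.d. $\mathrm{Geo}(\mu_e)$. Its average age is therefore $\mathbb E[r(r+1)/2]/\mathbb E[r]=1/\mu_e$. Thus both ages of $\pi_C$ equal $\Phi^*$, and Lemma 1 gives both claims. ∎

## IV. Minimizing Age with Buffered Sources

Under a stationary policy, each link is a FIFO queue with Bernoulli service. We fix one link, drop its subscript, and write $a^{\rm p}$ and $a^{\rm ave}$ for its two ages. Throughout, $u=1/\mu-1\ge0$.

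### A. Discrete Time FIFO Queue

Let $X_n$ be the time between the generation of packets $n-1$ and $n$. Let $S_n$ be the number of slots that packet $n$ spends at the head of the queue, and $T_n$ the number it spends in the system. The $S_n$ are i.i.d. $\mathrm{Geo}(\mu)$ and independent of the $X_n$, and Lindley's recursion holds:
$$T_n=S_n+(T_{n-1}-X_n)^+ .$$

We use the ergodic theorem in the following form [10, Thm. 17.0.1]. If an irreducible Markov chain on a countable set has a stationary probability law, then from any initial state the running average of an integrable function converges almost surely to its stationary mean.

> **Lemma 2.** Let $\rho<1$. Let $X$, $S$, $T$ be independent, with $X$ distributed as $X_n$, $S$ as $S_n$, and $T$ geometric. If $T'=S+(T-X)^+$ has the same law as $T$, then
> $$a^{\rm p}=\mathbb E[X+T']-1,\qquad a^{\rm ave}=\lambda\,\mathbb E\Bigl[\tbinom X2+XT'\Bigr].\tag{1}$$

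*Proof:* After delivery $n-1$, and up to the slot of delivery $n$, the age runs through $T_{n-1},\dots,X_n+T_n-1$. The last value is the peak. There are $X_n+T_n-T_{n-1}$ values, and their sum is
$$\binom{X_n+T_n}2-\binom{T_{n-1}}2=\binom{X_n}2+X_nT_n+\binom{T_n}2-\binom{T_{n-1}}2 .$$

These quantities are functions of the Markov chain $(T_{n-1},X_n,S_n)$, for which the law of $(T,X,S)$ is stationary. If $\mu<1$, the chain is irreducible: steps with $S_n=1$ and $X_n\ge2$ bring $T_n$ down to $1$, and from there it can jump to any value. If $\mu=1$, then $T_n=T=1$ and the triples are i.i.d.

Now apply the ergodic theorem. The last two binomial terms have equal means, and the mean number of values is $\mathbb E X=1/\lambda$. This gives (1) along the delivery slots. The intermediate slots have the same limit, because ages are positive and the ratio of consecutive delivery times tends to $1$. ∎

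### B. Bernoulli Generation of Update Packets

For $0<\rho<1$, define
$$F^{\rm p}(\rho)=1+\frac1\rho+\frac{\rho}{1-\rho},\qquad F^{\rm ave}(\rho)=1+\frac1\rho+\frac{\rho^2}{1-\rho}.$$
From now on, a symbol without its superscript refers to either metric.

> **Lemma 3.** With Bernoulli generation and $\rho<1$,
> $$a=\frac1\rho+u\,F(\rho).\tag{2}$$

*Proof:* Choose $\alpha\in(0,1]$ with $(1-\alpha)(1-\lambda)=1-\mu$, and take $T\sim\mathrm{Geo}(\alpha)$. View $T$ and $X$ as the times of the first heads of two coins tossed in parallel. A round shows at least one head with probability $\mu$. So $M=\min(T,X)$ is $\mathrm{Geo}(\mu)$, and by memorylessness it is independent of $T-X$.

Put $W=(T-X)^+$ and $I=(X-T)^+$. Then
$$T=M+W,\qquad X=M+I,\qquad IW=0 .$$
Both $M$ and $S$ are $\mathrm{Geo}(\mu)$ and independent of $W$. Hence $T'=S+W$ has the law of $T$, and Lemma 2 applies. The same three relations give
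$$\mathbb EW=\frac1\alpha-\frac1\mu=\frac{u\rho}{1-\rho},\qquad \mathbb E[XT']=\mathbb E[XS]+\mathbb E[MW]=\frac1{\lambda\mu}+\frac{\mathbb EW}{\mu}.$$
Since $\lambda\,\mathbb E\binom X2=1/\lambda-1$, equation (1) becomes
$$a^{\rm p}=\frac1\lambda+u+\mathbb EW,\qquad a^{\rm ave}=\frac1\lambda+u+\rho\,\mathbb EW .$$
Substituting $1/\lambda=(1+u)/\rho$ gives (2). ∎

Let $\bar\rho$ minimize $F$, and put $\bar F=F(\bar\rho)$. Since $F^{\rm p}(\rho)=1/(\rho(1-\rho))$, we have $\bar\rho^{\rm p}=1/2$. Since $F^{\rm ave}(\rho)=F^{\rm p}(\rho)-\rho$, every $\rho<1/2$ is worse than $1/2$ for $F^{\rm ave}$ as well. Thus $\bar\rho\ge1/2$ for both metrics.

> **Separation principle policy (SPP)** [1]. Schedule by $\pi_C$, and let each source $e$ generate packets at rate $\lambda_e=\bar\rho\,\gamma_ef_e^*$.

> **Theorem 2** ([1, Thm. 6]). For either metric, let $A^*_{\mathcal B}$ be the optimal age over all stationary policies and Bernoulli generation rates. Then
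> $$A(\mathrm{SPP})\le A^*_{\mathcal B}+\frac1{\bar\rho}-1\le A^*_{\mathcal B}+1 .$$

*Proof:* By (2), every stable link has age at least $1+u_e\bar F$. This includes the case $\lambda_e=\mu_e=1$, where the age is $1$ and $u_e=0$. Under the SPP, the age of link $e$ is exactly $1/\bar\rho+u_e\bar F$. Since $\sum_ew_eu_e=\Phi(\mathbf f)-1$, weighted summation gives
$$A^*_{\mathcal B}\ge1+\bar F(\Phi^*-1),\qquad A(\mathrm{SPP})=\frac1{\bar\rho}+\bar F(\Phi^*-1).\tag{3}$$
Subtract, and use $\bar\rho\ge1/2$. ∎

The gap $1/\bar\rho-1$ is attained by a single link with a perfect channel.

### C. Periodic Generation of Update Packets

Let $c=1$ for peak age and $c=1/2$ for average age. The Appendix shows that a stable link with period $D$ has age
$$a=c(D-1)+\frac1\alpha,\qquad\text{where}\quad(1-\alpha)^D=1-\frac\alpha\mu .\tag{4}$$
Here $\alpha$ is the root in $(0,\mu)$, and $\alpha=1$ if $\mu=1$. As in [1], we also use (4) for non-integer $D$. Rounding is covered in Theorem 3.

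For $0<s<1$, put
$$L(s)=\frac{-\ln(1-s)}s,\qquad H(s)=c\,L(s)+\frac1s .$$
The value $H(s)$ is the age of the continuous time D/M/1 queue with unit service rate and utilization $1/L(s)$. Let $\bar s$ minimize $H$, and put $\bar H=H(\bar s)$. The periodic SPP of [1] uses the utilization $\hat\rho=1/L(\bar s)$, that is, the periods $D_e=1/(\hat\rho\,\gamma_ef_e^*)$. The next lemma takes the place of (2).

> **Lemma 4.** We have $\hat\rho>1/2$. Every stable period satisfies $a\ge1+u\bar H$. If $D=1/(\hat\rho\mu)+\delta$ with $\delta\ge0$, then
> $$a\le1+u\bar H+c\Bigl(\frac1{\hat\rho}-1+\delta\Bigr).$$

*Proof:* See the Appendix. ∎

> **Theorem 3.** For either metric, let $A^*_{\mathcal D}$ be the optimal age over all stationary policies and periods. Then
> $$A(\mathrm{SPP})\le A^*_{\mathcal D}+c\Bigl(\frac1{\hat\rho}-1\Bigr)<A^*_{\mathcal D}+1 .$$
> If the periods of the SPP are rounded up to integers, the gap is less than $1$ for average age and less than $2$ for peak age.

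*Proof:* Sum the bounds of Lemma 4 over the links, as in (3). Take $\delta=0$ for the first claim and $\delta<1$ for the second. ∎

Without rounding, the bound on the gap is about $0.68$ for peak age and $0.47$ for average age.

## V. Performance Bounds for SPP

The exact value in (3) also compares the Bernoulli SPP with policies that observe ages and queue lengths.

> **Corollary 1** ([1, Cor. 3]). For every $\pi\in\Pi$ and any generation rates,
> $$A^{\rm p}(\mathrm{SPP})\le4A^{\rm p}(\pi),\qquad A^{\rm ave}(\mathrm{SPP})\le2\bar F^{\rm ave}A^{\rm ave}(\pi)\le7A^{\rm ave}(\pi).$$

*Proof:* Since $\bar F\ge1+1/\bar\rho$, equation (3) gives $A(\mathrm{SPP})+1\le\bar F\,\Phi^*$. Apply Lemma 1, with $\bar F^{\rm p}=4$ and $\bar F^{\rm ave}\le F^{\rm ave}(1/2)=7/2$. The spare $1$ shows that the bounds also hold under the timing convention of [1]. ∎

## VI. Conclusion

At a fixed utilization, the age of a Bernoulli link is affine in its mean service time. The slope is minimized by the same utilization on every link, and at that utilization the remaining term is within one slot of its least possible value. The separation principle follows by summing over the links. For periodic updates, two inequalities of the same shape replace the exact formula and give the same conclusion.

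## Appendix

### A. Derivation of Peak and Average Age for Periodic Generation

If $\mu=1$, then $T_n=1$ and (4) is immediate. Let $\mu<1$ and $D>1/\mu$. The function $(1-\alpha)^D-1+\alpha/\mu$ is strictly convex, vanishes at $0$ with negative slope, and is positive at $\mu$. It therefore has exactly one root $\alpha$ in $(0,\mu)$.

Take $D$ to be an integer and $T\sim\mathrm{Geo}(\alpha)$. Then $(T-D)^+$ is $0$ with probability $\alpha/\mu$, and is otherwise $\mathrm{Geo}(\alpha)$. Now toss a coin of bias $\mu$, and keep each head with probability $\alpha/\mu$. The time of the first kept head is $\mathrm{Geo}(\alpha)$. It equals the time of the first head, followed with probability $1-\alpha/\mu$ by a fresh $\mathrm{Geo}(\alpha)$ wait. So $S+(T-D)^+$ has the law of $T$, and Lemma 2 with $X=D$ gives (4). ∎

### B. Proof of Lemma 4

Write $\ell(s)=-\ln(1-s)$. The function $L(s)=\sum_{j\ge0}s^j/(j+1)$ is increasing, and comparing coefficients gives $1+\ell(s)/2\le L(s)$.

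If $u=0$, then $a=1+c(D-1)$ and both bounds on $a$ hold. Otherwise, put $x=\alpha/(1-\alpha)$ and $s=ux$. Dividing the root equation in (4) by $1-\alpha$ gives $(1+x)^{-(D-1)}=1-s$. Hence $0<s<1$, and
$$D-1=\frac{\ell(s)}{\ln(1+x)},\qquad a=1+c(D-1)+\frac us .$$
The elementary bounds $2x/(2+x)\le\ln(1+x)\le x$, together with $\ell(s)/x=uL(s)$, now give
$$1+uL(s)\ \le\ D\ \le\ 1+uL(s)+\frac{\ell(s)}2\ \le\ (1+u)L(s).\tag{5}$$

The left inequality yields $a\ge1+uH(s)\ge1+u\bar H$.

If $D=1/(\hat\rho\mu)+\delta=(1+u)L(\bar s)+\delta$, the right inequality yields $s\ge\bar s$. Therefore
$$a\le1+c(D-1)+\frac u{\bar s}=1+u\bar H+c\bigl(L(\bar s)-1+\delta\bigr).$$

Finally,
$$s^2H'(s)=c\Bigl(\frac s{1-s}-\ell(s)\Bigr)-1,$$
and the bracket is increasing in $s$. At $s=0.79$ we have $\ell(s)=\ln(100/21)<1.58$ and $s/(1-s)>3.76$, so the bracket exceeds $2\ge1/c$. Thus $\bar s<0.79$, and $1/\hat\rho=L(\bar s)<1.58/0.79=2$. ∎
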